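\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\stem}{\operatorname{\mathsf{stem}}}
\newcommand{\lb}{\operatorname{\mathsf{lb}}}
\newcommand{\pr}{\operatorname{\mathsf{pr}}}
\newcommand{\Coll}{\operatorname{\mathsf{Coll}}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\CB}{\mathsf{CB}}
\newcommand{\CA}{\mathsf{CA}}
\newcommand{\CU}{\mathsf{CU}}
\newcommand{\WO}{\mathsf{WO}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Laver}{{\mathbb L}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\LL}{{\mathbf L}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\seq}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
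\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Compactly analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the statement ``every compactly analytic set is analytic''
has the consistency strength of an inaccessible cardinal, while its
analogs for Borel sets and for universally Baire sets are jointly
consistent relative to $\ZFC$.
\end{abstract}
\maketitle

\section{Introduction}
Our ambient space is the Baire space $\omega^\omega$, and its elements
are called reals. We write $x\leq y$ for pointwise and $x\leq^\star y$
for eventual domination. For a real $d$, the set
$K_d=\{x: x\leq^\star d\}$ is $\sigma$-compact. Let $\Tr$ be the compact
space of trees on $\omega$. For $H\in\Tr$, the set of branches of $H$ is
$[H]$, the tree of nodes of $H$ comparable with $s$ is $H_s$, and
$\lb(H)$ is the leftmost branch of $H$, if $H$ is ill-founded.

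\begin{definition}[\cite{KM}]
Let $\Gamma$ be a class of sets. A set $A\subseteq\omega^\omega$ is
compactly $\Gamma$ if $A\cap K\in\Gamma$ for all compact
$K\subseteq\omega^\omega$.
\end{definition}

Inside the Borel hierarchy, compact sets detect complexity.

\begin{theorem}[\cite{KM}]
A Borel set which is compactly $\boldsymbol\Pi^0_\alpha$ is
$\boldsymbol\Pi^0_\alpha$.
\end{theorem}

For arbitrary sets the matter depends on the model. Consider the
statements
\begin{itemize}
\item[$\CB$:] every compactly Borel set is Borel,
\item[$\CA$:] every compactly analytic set is analytic,
\item[$\CU$:] every compactly universally Baire set is universally Baire.
\end{itemize}
Under $\CH$ all three fail: a scale meets each compact set in a
countable set, and the same is true of a Luzin set, which lacks the
Baire property. Kunen and Miller \cite{KM} and Becker \cite{Be} proved
consistency results in the other direction, for analytic sets from
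hypotheses going beyond $\ZFC$. Two questions were left. They are
Problems 1.2 and 1.3 of Miller's list \cite{Mi}, and are unanswered in
its 2015 revision.
\begin{enumerate}
\item Is $\CA$ consistent relative to $\ZFC$?
\item Does $\CB$ imply $\CA$?
\end{enumerate}
Elekes and P\'alfy \cite{EP} recently compared the definitions of
universally Baire sets found in the literature. They separated them under
$\CH$ and asked which of the separations are provable in $\ZFC$. For the
definitions by compact and by arbitrary topological spaces, their
question amounts to the following one.
\begin{enumerate}
\item[(3)] Does $\ZFC$ refute $\CU$?
\end{enumerate}

We answer all three questions negatively. Say that $\omega_1$ is
inaccessible to reals if $\omega_1^{\LL[a]}<\omega_1$ for every real
$a$. The main result, Theorem \ref{main}, shows that $\CA$ implies that
$\omega_1$ is inaccessible to reals. On the other hand, an iteration of
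Hechler forcing of length $\omega_3$ over any model of $\GCH$ forces
$\CB$ and $\CU$, and it forces $\CA$ exactly when $\omega_1$ is
inaccessible to reals in the ground model (Theorems \ref{thmCA},
\ref{thmCB} and \ref{thmCU}). The new results are Theorems \ref{main} and
\ref{thmCU}. The positive results about $\CB$ and $\CA$ are versions of
those in \cite{KM} and \cite{Be}, and the use of definability of forcing
for this purpose is due to Kunen and Miller. We prove them in full in the
form that we need.

The method has points in common with the proof of Bartoszy\'nski and Shelah
\cite{BS} that Laver's model has no strongly meager set of size
continuum. That proof has two parts. A Laver real over a countable model
$N$ is built along fronts, and is steered so that a given name is
captured by a set whose parameter lies outside $N$. An intermediate model
of the iteration is closed under a choice of witnesses. The first part
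has an analog in Theorem \ref{capture}, where we use their lemma on
fronts and the outside parameter is a long
well-ordering in place of a translation. The second part is used in
Sections \ref{sechechler}--\ref{secub}.

Following \cite{BS}, $q\geq p$ means that $q$ is the stronger condition.
By $\ZFC^\star$ we mean a sufficiently large fragment of $\ZFC$, and
$\chi$ is a sufficiently large regular cardinal. For $N\prec\HH(\chi)$,
the transitive collapse of $N$ is $\bar N$, and $\bar t$ is the image of
$t\in N$.

\section{Laver trees and long well-orderings}
Fix a recursive bijection $\seq{\cdot,\cdot}:\omega\times\omega\to\omega$
that is increasing in each variable. For $x\in2^\omega$ let $i\prec_x j$
mean that $x(2\seq{i,j})=1$; the odd coordinates of $x$ play no role
here. Let $\WO$ be the set of those $x$ for which $\prec_x$ is a strict
well-ordering of $\omega$, and let $|x|$ be its order type.

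The next definition is a relative of the fast-growing hierarchy.

\begin{definition}
Let $x\in\WO$ and $y\in\omega^\omega$. Call $m\geq n$ reachable from $n$
if there are integers $k_n\succ_x k_{n+1}\succ_x\dots\succ_x k_m$ with
$k_i\leq y(i)$ for $n\leq i\leq m$. Put
$$f_x(y)(n)=\max\{y(m): m \text{ is reachable from } n\}.$$
\end{definition}

\begin{lemma}\label{fx}
For $x\in\WO$,
\begin{enumerate}
\item $f_x(y)$ is well defined and belongs to $\LL[x,y]$,
\item if $y\leq d$ then $f_x(y)\leq f_x(d)$,
\item the relation $g\leq f_x(y)$ is given by a fixed arithmetical
formula in $g,x,y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $n$ is reachable from itself. The sequences
$\seq{k_n,\dots,k_m}$ form a finitely branching tree without infinite
branches, so only finitely many $m$ are reachable from $n$. The rest can
be read off the definition.
\end{proof}

Thus each $f_x$ is bounded on compact sets. On the whole space these
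functions are large in the following sense.

\begin{theorem}\label{capture}
Suppose that $H:\omega^\omega\to\Tr$ is continuous and that all trees
$H(y)$ are ill-founded. There is $\alpha<\omega_1$ such that for every
$x\in\WO$ with $|x|\geq\alpha$ there is a real $y$ with
$$\lb(H(y))\leq f_x(y).$$
\end{theorem}
\begin{proof}
Write $F(y)=\lb(H(y))$. Let $\Laver$ be Laver forcing. Its conditions are
the trees $p$ on $\omega$ with a stem such that every node extending the
stem has infinitely many immediate successors. Smaller trees are
stronger, and $q\geq_0p$ means that $q\subseteq p$ and
$\stem(q)=\stem(p)$. A set of nodes is a front of $p$ if every branch of
$p$ passes through it.

\begin{lemma}[{\cite[Section 4]{BS}}]\label{front}
For $p\in\Laver$ and $B\subseteq p$, some $q\geq_0p$ either is disjoint
from $B$ or has $B$ as a front.
\end{lemma}

\begin{lemma}\label{dense}
Let $p\in\Laver$ and let $D\subseteq\Laver$ be open and dense. There are
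$p'\geq_0p$ and a front $B$ of $p'$, consisting of pairwise incomparable
proper extensions of $\stem(p)$, such that $p'_s\in D$ for all $s\in B$.
\end{lemma}
\begin{proof}
Let $B'$ be the set of $s\in p$ properly extending the stem for which
there is $r^s\geq_0p_s$ in $D$. Any $q\geq_0p$ can be strengthened to a
member of $D$ with a longer stem, so $q$ meets $B'$. By Lemma
\ref{front}, $B'$ is a front of some $q\geq_0p$. Let $B$ consist of the
minimal nodes of $B'\cap q$ and put $p'=\bigcup_{s\in B}r^s$.
\end{proof}

{\bf Step I.} We find $q\in\Laver$ with empty stem such that $F$ is
continuous on $[q]$.

Let $N\prec\HH(\chi)$ be countable with $H\in N$, and let
$\seq{D_n:n\in\omega}$ list the open dense subsets of $\Laver$ that are
in $N$. Define sets ${\mathcal A}_n\subseteq\Laver\cap N$, starting with
${\mathcal A}_0=\{\omega^{<\omega}\}$. For $p\in{\mathcal A}_n$ apply
Lemma \ref{dense} in $N$ to $p$ and $D_n$, getting $p'$ and $B_p$, and
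put
$${\mathcal A}_{n+1}=\{p'_s: p\in{\mathcal A}_n,\ s\in B_p\}.$$
The members of ${\mathcal A}_n$ have pairwise incomparable stems. Let $q$
be the set of initial segments of the stems of members of
$\bigcup_n{\mathcal A}_n$. For every $t\in q$ there are $p$ and
$s\in B_p$ with $\stem(p)\subseteq t\subsetneq s$, and all immediate
successors of $t$ in $p'$ are in $q$. Hence $q$ is a Laver tree with
empty stem.

Let $y\in[q]$. If $y$ extends the stem of $p\in{\mathcal A}_n$, then
$y\in[p']$, so $y$ passes through $B_p$. Therefore for each $n$ there is
exactly one $p^n\in{\mathcal A}_n$ whose stem is an initial segment of
$y$. These conditions increase and $p^{n+1}\in D_n$, so they generate a
filter generic over $N$ with generic real $y$. Well-foundedness is
absolute, so $\bar N[y]$ computes $F(y)$ correctly. Given $k$, some $p^n$
decides the $k$-th value of $F$ at the generic real. The same $p^n$
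occurs for all branches of $q$ through $\stem(p^n)$, so $F(\cdot)(k)$ is
constant on them.

{\bf Step II.} We choose $\alpha$ and steer a branch of $q$ by $x$.

Let $S_n$ be the set of $s\in q$ such that $F(\cdot)(n)$ is not constant
on $[q_s]$. By Step I this is a well-founded tree. For
$s\in q\setminus S_n$ let $v_n(s)$ be the constant value and let
$\rho_n(s)=0$. For $s\in S_n$ let $v_n(s)=0$ and
$$\rho_n(s)=\sup\{\rho_n(s^\frown k)+1: s^\frown k\in q\}.$$
Take $\alpha<\omega_1$ above all the ordinals $\rho_n(s)$.

Suppose that $x\in\WO$ and $|x|\geq\alpha$. Let $k_n(s)$ be the integer
in position $\rho_n(s)$ of the ordering $\prec_x$. Every node of $q$ has
infinitely many successors, so we can build $y\in[q]$ with
$$y(i)\geq\max\{k_n(y\rest i),v_n(y\rest i)\}
\quad\text{whenever } n\leq i.$$
Fix $n$, and let $m\geq n$ be least with $y\rest m\notin S_n$. The
ordinals $\rho_n(y\rest i)$, $n\leq i\leq m$, strictly decrease, so the
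integers $k_n(y\rest i)$ show that $m$ is reachable from $n$.
Consequently
\[f_x(y)(n)\geq y(m)\geq v_n(y\rest m)=F(y)(n).\qedhere\]
\end{proof}

\section{Compactly analytic sets that are not analytic}
For a real $r$, let $\OO^r$ be the complete $\Pi^1_1(r)$ subset of
$\omega$ and let $\omega_1^r$ be the least ordinal not recursive in $r$.
We use $\oplus$ for the recursive join and $\leq_T$ for Turing
reducibility. The following facts are classical.

\begin{theorem}[Kleene, Gandy, Spector; see \cite{Sa}]\label{hyp}
For every real $r$,
\begin{enumerate}
\item the set $\{c\in2^\omega:c\in\Delta^1_1(r)\}$ is $\Pi^1_1(r)$,
\item the set $\{c\in2^\omega:\omega_1^{r\oplus c}=\omega_1^r\}$ is
$\Sigma^1_1(r)$ and meets every nonempty $\Sigma^1_1(r)$ subset of
$2^\omega$,
\item if $\OO^r\in\Delta^1_1(r\oplus c)$ then
$\omega_1^{r\oplus c}>\omega_1^r$.
\end{enumerate}
\end{theorem}

The next lemma is folklore, and the one after it is a form of Thomason's
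hyperjump inversion theorem \cite{Th}.

\begin{lemma}\label{tree}
There are ill-founded trees $H^r$, recursive in $r$ uniformly, such that
$\OO^r\leq_T\lb(H^r)$ for all $r$.
\end{lemma}
\begin{proof}
Take nonempty trees $S^r_n$, recursive uniformly in $r$ and $n$, such
that $n\in\OO^r$ if and only if $S^r_n$ is well-founded. Put $s$ in $H^r$
if for every $n$ with $\seq{n,0}<|s|$ and $s(\seq{n,0})=0$, the finite
sequence $s(\seq{n,1}),s(\seq{n,2}),\dots$ belongs to $S^r_n$. The
constant function $1$ is a branch of $H^r$. Let $g=\lb(H^r)$. If
$g(\seq{n,0})=0$ then $S^r_n$ is ill-founded. If $S_n^r$ were ill-founded
and $g(\seq{n,0})\neq0$, then changing the $n$-th column of $g$ would
give a branch to the left of $g$. So $\OO^r=\{n:g(\seq{n,0})\neq0\}$.
\end{proof}

\begin{lemma}\label{invert}
For every real $r$ and every $x\in2^\omega$ there is $c\in2^\omega$ such
that $\omega_1^{r\oplus c}=\omega_1^r$ and $x\leq_T\OO^r\oplus c$.
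\end{lemma}
\begin{proof}
By Theorem \ref{hyp} the set
$$Z=\{c\in2^\omega:\omega_1^{r\oplus c}=\omega_1^r\ \&\
c\notin\Delta^1_1(r)\}$$
is $\Sigma^1_1(r)$ and nonempty. It is the projection of a tree on
$2\times\omega$ recursive in $r$. The set $S$ of those nodes of this tree
which lie on branches is recursive in $\OO^r$. The branches through a
node of $S$ project to a nonempty $\Sigma^1_1(r)$ set without
$\Delta^1_1(r)$ members, and such a set is not a singleton. So each node
of $S$ has two extensions in $S$ with incomparable first coordinates.
Using $\OO^r$, choose nodes $(u_t,w_t)\in S$ for $t\in2^{<\omega}$ so
that the nodes for $t^\frown0$ and $t^\frown1$ are two such extensions of
the node for $t$. Then $c=\bigcup_nu_{x\rest n}$ is in $Z$, and
$\OO^r\oplus c$ computes $x$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $\omega_1^{\LL[a]}=\omega_1$ for some real $a$. Then there
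is a projective set which is compactly analytic but not analytic.
\end{theorem}
\begin{proof}
{\sc Case 1.} For some real $b$, the set $\omega^\omega\cap\LL[b]$ is
unbounded under $\leq^\star$.

Here the usual example works. Using the canonical well-ordering of
$\LL[b]$, build a $\leq^\star$-increasing sequence of length
$\omega_1^{\LL[b]}$ that is dominating in $\LL[b]$. Its range is
$\Sigma^1_2(b)$ and unbounded, hence uncountable. No compact set contains
cofinally many terms, so the range is compactly countable. It is not
analytic, because it contains no Cantor set.

\medskip

{\sc Case 2.} For every real $b$, the set $\omega^\omega\cap\LL[b]$ is
bounded.

The reals of $\LL[a]$ that code well-orderings of $\omega$ form a
$\Sigma^1_2(a)$ set. By Kond\^o's theorem it is the domain of a function
into $2^\omega$ with a $\Pi^1_1(a)$ graph, and by Shoenfield's theorem
the values of this function are in $\LL[a]$. Writing the argument on the
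even and the value on the odd coordinates, we get a coanalytic set $C$
such that
$$C\subseteq\WO\cap\LL[a]\quad\text{and}\quad
\sup\{|x|:x\in C\}=\omega_1.$$
For $y,g\in\omega^\omega$ and $c\in2^\omega$ let
$$\Phi(y,g,c)\iff\exists x\leq_T g\oplus c\
\bigl(x\in C\ \&\ g\leq f_x(y)\bigr).$$
The quantifier ranges over indices of Turing reductions, so $\Phi$ is
coanalytic by Lemma \ref{fx}(3). We identify
$X=\omega^\omega\times\Tr\times2^\omega$ with a closed subset of
$\omega^\omega$ and define
$$B=\{(y,H,c)\in X: H\text{ is ill-founded and }\Phi(y,\lb(H),c)\}.$$
This set is $\Sigma^1_2(a)$. The next two lemmas show that $X\setminus B$
is as required. The first rests on the familiar observation that a bound
for a branch makes the search for it Borel.

\begin{lemma}
$B$ is compactly coanalytic.
\end{lemma}
\begin{proof}
Fix a real $d$. It is enough to show that $\{(y,H,c)\in B:y\leq d\}$ is
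coanalytic. Let $h$ eventually dominate all reals of $\LL[a,d]$. For
$k\in\omega$ let $Z_k$ be the set of trees that have a branch
$\leq h+k$, and for $H\in Z_k$ let $\lambda_k(H)$ be the leftmost of
these branches. By K\"onig's lemma, the trees having such a branch
through a given node form a closed set. Hence $Z_k$ is closed and
$\lambda_k$ is Borel.

Suppose that $(y,H,c)\in B$ with witness $x\in C$, and that $y\leq d$.
Since $f_x(d)\in\LL[a,d]$,
$$\lb(H)\leq f_x(y)\leq f_x(d)\leq^\star h.$$
Thus $\lb(H)=\lambda_k(H)$ for some $k$. It follows that for $y\leq d$ we
have $(y,H,c)\in B$ if and only if there is $k$ such that
\begin{enumerate}
\item $H\in Z_k$,
\item no branch of $H$ lies to the left of $\lambda_k(H)$,
\item $\Phi(y,\lambda_k(H),c)$.
\end{enumerate}
The conjunction of these conditions is coanalytic.
\end{proof}

\begin{lemma}
$B$ is not coanalytic.
\end{lemma}
\begin{proof}
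Suppose that $B$ is $\Pi^1_1(z)$. Apply Theorem \ref{capture} to the
continuous map $y\mapsto H^{y\oplus z}$. The order types of members of
$C$ are unbounded in $\omega_1$, so there are $x\in C$ and a real $y$
such that, for
$$r=y\oplus z,\qquad H=H^r,\qquad g=\lb(H),$$
we have $g\leq f_x(y)$. Let $c$ be given by Lemma \ref{invert} for $r$
and $x$. Since $\OO^r\leq_Tg$, we get $x\leq_Tg\oplus c$, and so
$\Phi(y,g,c)$ holds.

We claim that for $s\in\omega^{<\omega}$,
$$s\subseteq g\iff (y,H_s,c)\in B\ \&\
\text{no branch of $H$ lies to the left of $s$}.$$
If $s\subseteq g$ then $\lb(H_s)=g$, and the right side follows.
Conversely, $(y,H_s,c)\in B$ implies that $H$ has a branch through $s$.
If no branch lies to the left of $s$, then the leftmost one passes
through $s$.

The right side is a $\Pi^1_1(r\oplus c)$ property of $s$. A total
function with a $\Pi^1_1(r\oplus c)$ graph is $\Delta^1_1(r\oplus c)$.
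Therefore $g$, and with it $\OO^r$, is $\Delta^1_1(r\oplus c)$. As
$\omega_1^{r\oplus c}=\omega_1^r$, this contradicts Theorem \ref{hyp}(3).
\end{proof}
This completes Case 2.
\end{proof}

\section{Reflection in Hechler iterations}\label{sechechler}
Hechler forcing consists of pairs
$(s,f)\in\omega^{<\omega}\times\omega^\omega$, where $(t,g)\geq(s,f)$ if
$s\subseteq t$, $f\leq g$ and $t(n)\geq f(n)$ for $|s|\leq n<|t|$. Let
$\D_\alpha$ be its finite support iteration of length $\alpha$. We use
nice names, so that $|\D_\alpha|\leq(|\alpha|+2)^{\aleph_0}$.

\begin{definition}
Let $M$ be a transitive model of $\ZFC^\star$ and $\alpha\in M$. A
sequence $e=\seq{e_\xi:\xi<\alpha}$ is Hechler over $M$ if it is the
sequence of generic reals of a filter on $\D_\alpha^M$ generic over $M$.
\end{definition}

The sequence determines the filter. The complete Boolean algebra of
$\D_\alpha$ is ccc and is generated by the values of the statements
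$\dot e_\xi(n)=k$. Consequently every real of $M[e]$ has the form
$F(e\circ j)$, where $j\in M$ enumerates a subset of $\alpha$ countable
in $M$ and $F$ is a Borel function coded in $M$. If $\alpha$ is countable
in $M$, then every element of the algebra is the value of a statement
$\dot e\in E$ with $E$ Borel.

Hechler forcing is Suslin ccc, so its iterations have the following
standard property.

\begin{theorem}[\cite{JS}; see also \cite{BJ}]\label{suslin}
Let $M\subseteq M'$ be transitive models of $\ZFC^\star$, let
$\alpha\in M$ and $\beta\in M'$ be ordinals, and let $j\in M'$ be a
strictly increasing map from $\alpha$ to $\beta$.
\begin{enumerate}
\item If $e$ has length $\beta$ and is Hechler over $M'$, then $e\circ j$
is Hechler over $M$.
\item For every $p\in\D_\alpha^M$, some condition of $\D_\beta^{M'}$
forces that $p$ belongs to the filter determined by $\dot e\circ j$.
\end{enumerate}
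\end{theorem}

An absolutely $\boldsymbol\Delta^1_2$ set is a set $A$ given together
with a $\boldsymbol\Sigma^1_2$ and a $\boldsymbol\Pi^1_2$ definition that
remain equivalent in all generic extensions. We write $A^\star$ for the
set that they define in an extension. For an analytic set $P$ and a real
$d$, the statements $A^\star=P$ and $A^\star\cap K_d=P$ are
$\boldsymbol\Pi^1_2$, so Shoenfield's theorem applies to them.

\begin{definition}
For $\alpha<\omega_1$ and an analytic set
$R\subseteq\omega^\omega\times(\omega^\omega)^\alpha$, let $R^+$ be the
set of $x$ such that some condition of $\D_\alpha$ forces
$(x,\dot e)\in R$. A code for $R$ is understood to include a code for
$\alpha$.
\end{definition}

\begin{lemma}\label{plus}
The statement $x\in R^+$ is absolute for transitive models of
$\ZFC^\star$ containing $x$ and a code for $R$. In particular, $R^+$ is
absolutely $\boldsymbol\Delta^1_2$.
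\end{lemma}
\begin{proof}
Let $M$ be such a model. Membership in $R$ is absolute for $M[e]$. By
Theorem \ref{suslin}(1), $x\in R^+$ implies that $M$ satisfies
$x\in R^+$, and by Theorem \ref{suslin}(2) the converse holds. The two
definitions say that some, respectively every, countable model of this
kind satisfies $x\in R^+$.
\end{proof}

From now on $\V$ is a model of $\GCH$ and $\seq{d_\xi:\xi<\omega_3}$ is
Hechler over $\V$. Put
$$\V_\delta=\V[\seq{d_\xi:\xi<\delta}]\quad\text{and}\quad
\W=\V_{\omega_3}.$$
For $\delta<\omega_3$, the model $\V_\delta$ has $\aleph_2$ subsets of
$\omega_1$, all its reals lie in $K_{d_\delta}$, and the rest of the
sequence is Hechler over it. If $\delta\leq\omega_3$ has uncountable
cofinality, then every real of $\V_\delta$ appears at an earlier stage.
In $\W$, any $\aleph_1$ reals are contained in one set $K_d$.

\begin{lemma}\label{reflect}
In $\W$, let $A\subseteq\omega^\omega$ and
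$h:\omega^\omega\to\omega^\omega$. For stationarily many
$\delta<\omega_3$ of cofinality $\omega_2$, the set $A\cap\V_\delta$
belongs to $\V_\delta$ and the reals of $\V_\delta$ are closed under $h$.
\end{lemma}
\begin{proof}
In $\V$, assign to each nice name $\sigma$ for a real a maximal antichain
deciding $\sigma\in\dot A$. For $\gamma<\omega_3$ there are at most
$\aleph_2$ nice $\D_\gamma$-names. So for club many $\delta$ and all
$\gamma<\delta$, the antichains assigned to $\D_\gamma$-names lie in
$\D_\delta$, and $h$ maps the reals of $\V_\gamma$ into $\V_\delta$. If
such a $\delta$ has cofinality $\omega_2$, then $A\cap\V_\delta$ is
defined from the antichains and the generic filter on $\D_\delta$.
\end{proof}

Fix a universal $\Sigma^1_1$ set $U$, with sections $U_z$.

\begin{theorem}\label{absolute}
In $\W$, every compactly analytic set is absolutely
$\boldsymbol\Delta^1_2$.
\end{theorem}
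\begin{proof}
Suppose that $A$ is compactly analytic and is not of the form $R^+$. For
each code $a$ of a set $R$ choose a witness $x_a\in A\triangle R^+$. By
Lemma \ref{reflect} there is $\delta$ such that $A_0=A\cap\V_\delta$ is
in $\V_\delta$ and $x_a\in\V_\delta$ for all codes $a\in\V_\delta$.

The set $A\cap K_{d_\delta}$ is analytic, say equal to $U_z$. Write
$z=F(e)$, where $e$ has countable length $\alpha$ and is Hechler over
$\V_\delta$, and $F$ is a Borel function coded in $\V_\delta$. The
statement
$$U_{F(e)}\cap\V_\delta=A_0$$
is true in $\V_\delta[e]$. Take a Borel set $E$ coded in $\V_\delta$ such
that $\dot e\in E$ has the same Boolean value as this statement, and let
$$R=\{(x,e'):e'\in E\ \&\ x\in U_{F(e')}\}.$$
Let $x\in\V_\delta$. If $x\in A_0$ then $(x,e)\in R$, and some condition
forces this over $\V_\delta$. Conversely, a condition forcing
$(x,\dot e)\in R$ forces $x\in A_0$. By Lemma \ref{plus}, the sets $A$
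and $R^+$ agree on $\V_\delta$. But $R$ has a code $a\in\V_\delta$, and
they disagree at $x_a\in\V_\delta$.
\end{proof}

\section{Compactly analytic and compactly Borel sets in Hechler's model}
To pass from $\boldsymbol\Delta^1_2$ sets to analytic sets, we capture an
arbitrary real in a $\sigma$-compact set that is generic over a small
inner model.

\begin{lemma}\label{virtual}
Suppose that $A\in\W$ is compactly analytic and absolutely
$\boldsymbol\Delta^1_2$. There is a real $b\in\W$ such that $A^\star$ is
analytic in every generic extension $\W'$ of $\W$ in which
$\omega_1^{\LL[b]}$ is countable. The case $\W'=\W$ is included.
\end{lemma}
\begin{proof}
Let the parameters of the definitions of $A$ lie in $\V_\gamma$, and let
$A\cap K_{d_\gamma}=U_z$. Write $z=F(e)$, where $F$ is a Borel function
coded in $\V_\gamma$, and $e$ is a sequence of countable length $\alpha$
that is Hechler over $\V_\gamma$ and has $e_0=d_\gamma$. Let
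$b\in\V_\gamma$ code $F$, $\alpha$ and the parameters of $A$. The
statement
\begin{equation}\tag{$*$}
A^\star\cap K_{e_0}=U_{F(e)}
\end{equation}
is $\Pi^1_2$ in $b$ and $e$, so it holds in $\LL[b][e]$. Since $e$ is
Hechler over $\LL[b]$, some $p\in\D_\alpha^{\LL[b]}$ forces $(*)$ over
$\LL[b]$.

Work in $\W'$. In $\LL[b]$ the forcing $\D_\alpha$ has $\aleph_1$
conditions and $\aleph_1$ maximal antichains, and in $\W'$ both sets are
countable. Hence the filters on $\D_\alpha^{\LL[b]}$ that are generic
over $\LL[b]$ and contain $p$ form a Polish space $Y$, and the generic
sequence $e^G$ depends continuously on $G\in Y$. By Shoenfield's theorem,
$(*)$ holds in $\W'$ for every $e^G$.

For every real $x\in\W'$ there is $G\in Y$ with $x\leq^\star e^G_0$.
Indeed, by Theorem \ref{suslin} such a filter is added by forcing over
$\W'$ with $\D_\alpha$ above a suitable condition, and its existence is a
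$\boldsymbol\Sigma^1_1$ statement. Therefore
$$x\in A^\star\iff\exists G\in Y\ \ x\in U_{F(e^G)},$$
and $A^\star$ is analytic.
\end{proof}

\begin{theorem}\label{thmCA}
$\W\models\CA$ if and only if $\omega_1$ is inaccessible to reals in
$\V$.
\end{theorem}
\begin{proof}
The models $\V$ and $\W$ have the same $\omega_1$, so the condition is
necessary by Theorem \ref{main}. Suppose that it holds. Every real
$b\in\W$ lies in a model $\LL[a][e]$, where $a\in\V$ and $e$ is Hechler
over $\LL[a]$. This is a ccc extension of $\LL[a]$, so
$\omega_1^{\LL[b]}\leq\omega_1^{\LL[a]}<\omega_1$. Now apply Theorem
\ref{absolute}, and Lemma \ref{virtual} with $\W'=\W$.
\end{proof}

\begin{corollary}
$\ZFC+\CA$ is equiconsistent with $\ZFC$ together with the existence of
an inaccessible cardinal.
\end{corollary}
\begin{proof}
By Theorem \ref{main}, $\CA$ implies that $\omega_1$ is inaccessible to
reals, and hence inaccessible in $\LL$. Conversely, the Levy collapse of
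an inaccessible cardinal of $\LL$ to $\omega_1$ gives a model $\V$ of
$\GCH$ in which $\omega_1$ is inaccessible to reals, and Theorem
\ref{thmCA} applies.
\end{proof}

For Borel sets no inaccessible is needed, because equality of Borel sets
is absolute for countable models. The argument uses Borel sets coded in a
collapse, in the manner of Stern \cite{Stern}.

\begin{theorem}\label{thmCB}
$\W\models\CB$.
\end{theorem}
\begin{proof}
Work in $\W$ and let $A$ be compactly Borel. By Theorem \ref{absolute} it
is absolutely $\boldsymbol\Delta^1_2$. Apply Lemma \ref{virtual} to $A$
and to its complement, the latter with the negated definitions. It
follows that $\Coll(\omega,\omega_1)$ forces $A^\star$ to be Borel. Write
$B(c)$ for the Borel set with code $c$, and fix a name $\tau$ such that
$B(\tau)=A^\star$ is forced. By Shoenfield's theorem this equality
persists in further extensions. So the square of
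$\Coll(\omega,\omega_1)$ forces that the left and the right evaluations
of $\tau$ code the same set.

Let $N\prec\HH(\chi)$ be countable with $\tau\in N$. Take $g$ generic
over $\bar N$ for $\Coll(\omega,N\cap\omega_1)$ and put
$B_N=B(\bar\tau[g])$. This set does not depend on $g$. To see it, compare
two choices $g$ and $g'$ with a third filter generic over both
$\bar N[g]$ and $\bar N[g']$, and recall that equality of Borel sets is
$\Pi^1_1$ in the codes. If $N\subseteq N'$ and
$N\cap\omega_1=N'\cap\omega_1$, then a filter generic over $\bar N'$ is
generic over $\bar N$ and yields the same code in both models. In this
case $B_N=B_{N'}$.

Suppose that $A$ is not Borel. Let $\seq{N_\xi:\xi<\omega_1}$ be a
continuous increasing chain of such models with $\xi\subseteq N_\xi$, and
choose $x_\xi\in A\triangle B_{N_\xi}$. There is $d$ such that $K_d$
contains all $x_\xi$. Let $A\cap K_d=B(c)$. By Shoenfield's theorem,
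$\Coll(\omega,\omega_1)$ forces $B(\tau)\cap K_d=B(c)$.

Take a countable $N\prec\HH(\chi)$ containing $\tau$, $c$, $d$ and the
chain, and let $\xi=N\cap\omega_1$. Then $N_\xi\subseteq N$ and
$N_\xi\cap\omega_1=\xi$. By elementarity and $\Pi^1_1$-absoluteness,
$$B_{N_\xi}\cap K_d=B_N\cap K_d=B(c)=A\cap K_d.$$
This contradicts the choice of $x_\xi$.
\end{proof}

\begin{corollary}
If $\ZFC$ is consistent, then so is $\ZFC+\CB+\neg\CA$.
\end{corollary}
\begin{proof}
Take $\V=\LL$ in Theorems \ref{thmCA} and \ref{thmCB}.
\end{proof}

\section{Compactly universally Baire sets}\label{secub}
A subset of a Polish space is universally Baire if its preimage under
every continuous map from a topological space has the Baire property.
These sets form a $\sigma$-algebra. For a tree $T$ on $\omega\times\theta$,
where $\theta$ is an ordinal, let $\pr(T)\subseteq\omega^\omega$ be its
projection. The statements $x\in\pr(T)$ and $\pr(T)\cap\pr(S)=\emptyset$
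are absolute for transitive models.

\begin{definition}
A pair of trees $(T_0,T_1)$ is $\lambda$-complementing if $\pr(T_0)$ and
$\pr(T_1)$ partition the reals in every extension by a forcing of size at
most $\lambda$. It is a pair for $A$ if $\pr(T_0)=A$.
\end{definition}

\begin{theorem}\label{ubchar}
Let $A\subseteq\omega^\omega$.
\begin{enumerate}
\item {\rm(\cite{FMW})} $A$ is universally Baire if and only if for every
$\lambda$ there is a $\lambda$-complementing pair for $A$.
\item {\rm(see \cite[Section 4]{St})} Let $\tau$ be a
$\Coll(\omega,\lambda)$-name for a set of reals. Suppose that
$\bar\tau[g]=A\cap\bar N[g]$ for club many countable $N\prec\HH(\chi)$
and all $g$ that are $\Coll(\omega,\bar\lambda)$-generic over $\bar N$.
Then there is a $\lambda$-complementing pair for $A$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmCU}
$\W\models\CU$.
\end{theorem}
\begin{proof}
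Let $A\in\W$ be compactly universally Baire. We first treat its traces on
the intermediate models.

\begin{lemma}\label{ub1}
If $\delta<\omega_3$ and $A\cap\V_\delta\in\V_\delta$, then
$A\cap\V_\delta$ is universally Baire in $\V_\delta$.
\end{lemma}
\begin{proof}
Work in $\V_\delta$. Let $\kappa=\omega_3$, $A_0=A\cap\V_\delta$ and
$A_1=\omega^\omega\setminus A_0$. Fix $\lambda\geq\kappa$ and let $\mu$
be the size of $\Coll(\omega,\lambda)\star\dot{\D}_\kappa$. The model
$\W$ is a $\D_\kappa$-extension of $\V_\delta$, and $A\cap K_{d_\delta}$
is universally Baire there. So there are $\D_\kappa$-names
$\dot T_0,\dot T_1$ and a condition $p$ which forces that
$(\dot T_0,\dot T_1)$ is $\mu$-complementing and that
$\pr(\dot T_i)\cap\V_\delta=A_i$ for $i=0,1$.

Consider an extension $\V_\delta[g]$ by $\Coll(\omega,\lambda)$. By
Theorem \ref{suslin}, a sequence $e$ of length $\kappa$ that is Hechler
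over $\V_\delta[g]$ determines a filter $G_e$ on $\D_\kappa^{\V_\delta}$
generic over $\V_\delta$. For a real $x\in\V_\delta[g]$ let
$\varphi_i(x)$ say that some condition of $\D_\kappa^{\V_\delta[g]}$
forces
$$p\in G_{\dot e}\quad\text{and}\quad x\in\pr(\dot T_i[G_{\dot e}]).$$
Some condition forces $p\in G_{\dot e}$, and $\V_\delta[g][e]$ is an
extension of $\V_\delta[G_e]$ by a quotient forcing of size at most
$\mu$. Hence every real of $\V_\delta[g]$ satisfies $\varphi_0$ or
$\varphi_1$. Let $\tau$ be a name for $\{x:\varphi_0(x)\}$.

Now let $N\prec\HH(\chi)$ be countable and contain all these objects, let
$g\in\V_\delta$ be $\Coll(\omega,\bar\lambda)$-generic over $\bar N$, and
let $x$ be a real of $\bar N[g]$. We claim that
$$\bar N[g]\models\varphi_i(x)\quad\text{implies}\quad x\in A_i,$$
where $\varphi_i$ is read with the collapsed parameters.

Let $r$ be a condition witnessing $\varphi_i(x)$ in $\bar N[g]$, and let
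$j:\bar\kappa\to\kappa$ be the inverse of the collapse. By Theorem
\ref{suslin} for $\bar N[g]\subseteq\V_\delta$, we can force a sequence
$e$ of length $\kappa$, Hechler over $\V_\delta$, such that the filter
determined by $e\circ j$ over $\bar N[g]$ contains $r$. Let $G$ be the
filter of $e$. Since $\D_\kappa$ is ccc, the collapse of $N$ extends to
an isomorphism of $N[G]$ with $\bar N[\bar G]$, where $\bar G$ is the
filter determined by $e\circ j$ over $\bar N$. By the choice of $r$ we
have $\bar p\in\bar G$, and $x$ is in the projection of the collapse of
$\dot T_i[G]$. Applying the inverse isomorphism to the nodes of a branch,
we get $x\in\pr(\dot T_i[G])$. Also $p\in G$ and $x\in\V_\delta$, so
$x\in A_i$, as claimed.

One of $\varphi_0(x)$ and $\varphi_1(x)$ holds in $\bar N[g]$, and $A_0$
is disjoint from $A_1$. Thus $\bar\tau[g]=A_0\cap\bar N[g]$, and Theorem
\ref{ubchar} finishes the proof.
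\end{proof}

Next we show that such a trace is determined by $\aleph_1$ coordinates of
the iteration.

\begin{lemma}\label{ub2}
Let $\delta<\omega_3$ have cofinality $\omega_2$ and let $C$ be a
universally Baire set of reals in $\V_\delta$. There are $\gamma<\delta$
and trees $S_0,S_1\in\V_\gamma$ on $\omega\times\omega_1$ which project
in $\V_\delta$ to $C$ and to its complement.
\end{lemma}
\begin{proof}
Let $G$ be the generic filter on $\D_\delta$, and let $(T_0,T_1)$ be an
$\aleph_3$-complementing pair for $C$ in $\V_\delta$. Using $\CH$ in
$\V$, take there a model $M\prec\HH(\chi)$ of size $\aleph_1$ that is
closed under countable sequences and contains $\delta$ and names for
$T_0$ and $T_1$. Put $X=M\cap\delta$ and take $\gamma<\delta$ with
$X\subseteq\gamma$.

By ccc, $M[G]$ collapses to $\bar M[\bar G]$, where $\bar G$ is the
filter determined by $\seq{d_\xi:\xi\in X}$. This model is contained in
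$\V_\gamma$. Let $S_i$ be the collapse of $T_i$. Then
$\pr(S_i)\subseteq\pr(T_i)$ in $\V_\delta$, and $\bar M[\bar G]$
satisfies that $(S_0,S_1)$ is $\aleph_3$-complementing. We check that
every real $x\in\V_\delta$ is in $\pr(S_0)\cup\pr(S_1)$.

Write $x=F(\seq{d_\xi:\xi\in Y})$, where $Y\in\V$ is a countable subset
of $\delta$ and the Borel function $F$ is coded in $\V$, hence in
$\bar M$. Let $\beta$ be the order type of $X\cup Y$. It is at most the
natural sum of $\bar\delta$ and a countable ordinal, so
$\beta<\omega_3^{\bar M}$. Let $e$ be $\seq{d_\xi:\xi\in X\cup Y}$,
reindexed by $\beta$. By Theorem \ref{suslin}, $e$ is Hechler over
$\bar M$. The subsets of $\beta$ corresponding to $Y$ and to
$Y\setminus X$ are countable sets in $\V$, so they belong to $\bar M$.
Hence $x$ and $\bar G$ belong to $\bar M[e]$. It follows that $\bar M[e]$
is an extension of $\bar M[\bar G]$ by a quotient of $\D_\beta^{\bar M}$,
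which has size less than $\aleph_3$ there. Therefore
$x\in\pr(S_0)\cup\pr(S_1)$.

We conclude that $\pr(S_i)=\pr(T_i)$ in $\V_\delta$. Finally, transfer
$S_0$ and $S_1$ to $\omega\times\omega_1$ by a bijection from $\V$
between $\omega_1$ and the ordinals of $\bar M$.
\end{proof}

By Lemmas \ref{reflect}, \ref{ub1} and \ref{ub2}, for stationarily many
$\delta<\omega_3$ there are $\gamma<\delta$ and a pair of trees on
$\omega\times\omega_1$ in $\V_\gamma$ which project in $\V_\delta$ to
$A\cap\V_\delta$ and to its complement. By Fodor's lemma one $\gamma$
serves for stationarily many $\delta$. The model $\V_\gamma$ has only
$\aleph_2$ such pairs, so one pair $(S_0,S_1)$ serves for unboundedly
many $\delta$. Hence, in $\W$,
$$\pr(S_0)=A\quad\text{and}\quad\pr(S_1)=\omega^\omega\setminus A.$$

Fix one of these $\delta$, and let $\lambda\geq\omega_3$. In $\V_\delta$
take a $\lambda$-complementing pair $(T_0,T_1)$ for $A\cap\V_\delta$. It
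remains $\lambda$-complementing in $\W$, which is an extension of
$\V_\delta$ by a forcing of size $\aleph_3$. For $i=0,1$ the equality
$\pr(T_i)\cap\pr(S_{1-i})=\emptyset$ holds in $\V_\delta$, hence in $\W$.
So $\pr(T_0)=A$ in $\W$. As $\lambda$ was arbitrary, $A$ is universally
Baire.
\end{proof}

The result takes the following form in the setting of \cite{EP}.

\begin{corollary}
The following holds in $\W$, and so is consistent relative to $\ZFC$. If
$A$ is a subset of a Polish space $X$, and $f^{-1}(A)$ has the Baire
property for every continuous map $f$ from a compact space to $X$, then
$A$ is universally Baire.
\end{corollary}
\begin{proof}
Let $j:P\to X$ be a continuous bijection, where $P\subseteq\omega^\omega$
is closed, and put $A'=j^{-1}(A)$. For compact $K\subseteq P$, the set
$A'\cap K$ satisfies the hypothesis of the corollary as a subset of $K$.
For subsets of compact Polish spaces the corollary is a theorem of $\ZFC$
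(due to Fremlin; see \cite{EP}). So $A'$ is compactly universally Baire,
and by Theorem \ref{thmCU} it is universally Baire.

Let $f:Y\to X$ be continuous,with $Y$ arbitrary. The map $j^{-1}\circ f$ is Borel, so it is continuous
on a comeager subspace $Y_0$. Thus $f^{-1}(A)\cap Y_0$ has the Baire
property in $Y_0$, and $f^{-1}(A)$ has it in $Y$.
\end{proof}

The length $\omega_3$ was needed only to obtain $\gamma<\delta$ in Lemma
\ref{ub2}. We do not know whether $\CU+2^{\aleph_0}=\aleph_2$ is
consistent relative to $\ZFC$.

\begin{thebibliography}{99}
\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the
Structure of the Real Line}, A K Peters, 1995.

\bibitem{BS} T. Bartoszy\'nski and S. Shelah, \emph{Strongly meager sets
of size continuum}, Arch. Math. Logic \textbf{42} (2003), 769--779.

\bibitem{Be} H. Becker, \emph{Analytic sets from the point of view of
compact sets}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986),
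1--4.

\bibitem{EP} M. Elekes and M. P\'alfy, \emph{On various notions of
universally Baire sets and reflection of non-Baire property in Cantor
sets}, arXiv:2610.36265, 2026.

\bibitem{FMW} Q. Feng, M. Magidor and H. Woodin, \emph{Universally Baire
sets of reals}, Set Theory of the Continuum, MSRI Publ. \textbf{26},
Springer, 1992, 203--242.

\bibitem{JS} H. Judah (J. Ihoda) and S. Shelah, \emph{Souslin forcing},
J. Symbolic Logic \textbf{53} (1988), 1188--1207.

\bibitem{KM} K. Kunen and A. W. Miller, \emph{Borel and projective sets
from the point of view of compact sets}, Math. Proc. Cambridge Philos.
Soc. \textbf{94} (1983), 399--409.

\bibitem{Mi} A. W. Miller, \emph{Some interesting problems},
arXiv:math/9604209; revision of April 2015 at
\url{https://people.math.wisc.edu/~awmille1/res/problems.pdf}.

\bibitem{Sa} G. E. Sacks, \emph{Higher Recursion Theory}, Springer, 1990.

\bibitem{St} J. R. Steel, \emph{The derived model theorem}, Logic
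Colloquium 2006, Lecture Notes in Logic \textbf{32}, Cambridge University
Press, 2009, 280--327.

\bibitem{Stern} J. Stern, \emph{On Lusin's restricted continuum problem},
Ann. of Math. \textbf{120} (1984), 7--37.

\bibitem{Th} S. K. Thomason, \emph{The forcing method and the upper
semilattice of hyperdegrees}, Trans. Amer. Math. Soc. \textbf{129}
(1967), 38--57.
\end{thebibliography}

\end{document}
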